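\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}

\title{Simplicially trivial group algebras and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A20, 46M20, 20J06, 20F65}

\begin{document}

\begin{abstract}
  Simplicial cohomology is the bounded Hochschild cohomology of a
  Banach algebra with coefficients in its dual. We show that its
  vanishing for~$\ell^1(G)$ does not force the discrete group~$G$ to
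  be amenable. It vanishes for a finitely presented group that
  contains all finitely presented groups, for a two-generator
  overgroup of any countable group, and for Thompson's groups $F$
  and~$V$. In contrast, we prove that biflatness of the augmentation
  ideal does characterise amenability, which answers a question of
  Choi.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial cohomology of a Banach algebra~$A$ is its bounded
Hochschild cohomology~$H^*(A,A^*)$ with coefficients in the dual
bimodule. In degree~$0$ it consists of the bounded traces, and in
higher degrees it governs the continuous cyclic cohomology
of~$A$~\cite{helemskii}. Johnson proved that a discrete group~$G$ is
amenable if and only if the cohomology of the convolution
algebra~$\ell^1(G)$ vanishes in positive degrees for \emph{all} dual
bimodules~\cite{johnson}.

We study whether amenability is already detected by the single
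bimodule~$\ell^1(G)^*$, i.e., by the following property:

\begin{defi}[simplicially trivial]
  A Banach algebra~$A$ is \emph{simplicially trivial} if
  $H^n(A,A^*) = 0$ for all~$n \geq 1$.
\end{defi}

To our knowledge, no non-amenable discrete group was known to have a
simplicially trivial convolution algebra. It turns out that the
property puts no restriction on the countable subgroups of~$G$:

\begin{thm}[embedding theorem]\label{thmembed}
  \hfil
  \begin{enumerate}
  \item There exists a finitely presented group~$\Gamma$ that contains
    a copy of every finitely presented group and for which
    $\ell^1(\Gamma)$ is simplicially trivial.
  \item Every countable group embeds into a two-generator
    group~$\Gamma$ for which $\ell^1(\Gamma)$ is simplicially trivial.
  \end{enumerate}
\end{thm}

There are also classical examples. Recall that Thompson's group~$V =
V_2$ is finitely presented, simple, and non-amenable.

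\begin{thm}[Thompson groups]\label{thmthompson}
  The Banach algebras $\ell^1(F)$ and~$\ell^1(V_d)$, for~$d \geq 2$,
  are simplicially trivial.
\end{thm}

The usual reason for simplicial triviality is biflatness
(Definition~\ref{defbiflat}). Choi showed that the augmentation
ideal~$I_0(G) \subset \ell^1(G)$ is simplicially trivial for many
non-amenable groups, and asked whether biflatness of~$I_0(G)$ implies
that $G$ is amenable~\cite[Section~5]{choi}. The answer is positive:

\begin{thm}[biflat augmentation ideals]\label{thmbiflat}
  Let $G$ be a discrete group. Then $I_0(G)$ is biflat if and only if
  $G$ is amenable.
\end{thm}

The bounded cohomology of~$G$ is a direct summand of the simplicial
cohomology of~$\ell^1(G)$, and the closest earlier results concern this
summand. It vanishes in positive degrees for certain homeomorphism
groups~\cite{matsumotomorita}, for lamplighter groups
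and~$F$~\cite{monodlamp}, and for~$V$~\cite{andritsch}.
Fournier-Facio, L\"oh, and Moraschini obtained finitely generated and
finitely presented examples as ascending
HNN-extensions~\cite{fflmfg}, adapting constructions of acyclic
groups~\cite{bdm}. For simplicial cohomology this is not enough
(Example~\ref{exalamp}): the bounded cohomology of \emph{every
centraliser} has to vanish, with uniform estimates.

We obtain the uniformity by passing to the direct sum of all
centralisers (Section~\ref{seccriterion}). In order to control the
centralisers of an ascending HNN-extension, we construct a
self-embedding of a universal finitely presented group that displaces
all centralisers and at least doubles word length
(Section~\ref{sechigman}). This leads to Theorem~\ref{thmembed}
(Section~\ref{secembed}). Theorem~\ref{thmthompson} is deduced from the
known structure of centralisers in Thompson groups
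(Section~\ref{secthompson}). The proof of Theorem~\ref{thmbiflat} is
independent of the rest and uses a fixed point theorem
(Section~\ref{secbiflat}).

\section{Simplicial cohomology and centralisers}\label{seccriterion}

In this section, we fix notation and reduce simplicial triviality to a
vanishing statement for a single group. All groups are discrete and all
Banach spaces are complex. We write $C_G(x)$ for the set of elements
of~$G$ that commute with~$x$, and $\bigoplus$ for restricted direct
products.

\subsection{Bounded acyclicity}

For a group~$G$, let $C^n_b(G) := \ell^\infty(G^n)$, with the supremum
norm and the usual coboundary operator~$\delta$. The cohomology of this
complex is the \emph{bounded cohomology}~$H^*_b(G)$.

\begin{defi}[boundedly acyclic]
  A group~$G$ is \emph{boundedly acyclic} if $H^n_b(G) = 0$ for
  all~$n \geq 1$.
\end{defi}

Real and complex coefficients lead to the same notion.

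\begin{defi}[commuting $\Z$-conjugates]
  A group~$G$ has \emph{commuting $\Z$-conjugates} if for every
  finitely generated subgroup~$H \subset G$ there is a~$t \in G$ such
  that $H$ commutes with~$t^k H t^{-k}$ for all~$k \geq 1$.
\end{defi}

This property is inherited by restricted and unrestricted direct
products, because $t$ can be chosen coordinate by coordinate. We will
use the following results:

\begin{thm}[known vanishing results]\label{thmknown}
  Let $G$ be a group and let $N \subset G$ be a normal subgroup.
  \begin{enumerate}
  \item If $N$ is amenable, then $H^*_b(G/N) \cong
    H^*_b(G)$~\cite{frigerio}.
  \item If $G/N$ is amenable, then the restriction~$H^*_b(G)
    \longrightarrow H^*_b(N)$ is injective~\cite{monodpopa}.
  \item If $G$ has commuting $\Z$-conjugates, then $G$ is boundedly
    acyclic~\cite{cflm}.
  \end{enumerate}
\end{thm}

Since the summands of a direct sum are retracts, finiteness of a single
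constant for the sum gives a uniform bound for the summands. Arguments
of this kind were used by L\"oh for functorial
semi-norms~\cite[Section~5.2]{loeh}, and they also occur in work on
vanishing moduli~\cite{monodnariman,fflmbinate}. We need this version:

\begin{lem}[uniform primitives on retracts]\label{lemretract}
  Let $G$ be a boundedly acyclic group and let $n \geq 1$. Then there
  is a constant~$K$ with the following property: For every retract~$H$
  of~$G$ and every cocycle~$c \in C^n_b(H)$ there is a~$b \in
  C^{n-1}_b(H)$ with
  \[ \delta b = c
     \quad\text{and}\quad
     \|b\|_\infty \leq K \cdot \|c\|_\infty.
  \]
\end{lem}
\begin{proof}
  The operator~$\delta$ maps $C^{n-1}_b(G)$ onto the Banach space of
  bounded $n$-cocycles. So the open mapping theorem gives a
  constant~$K$ that works for~$H = G$. In general, we pull~$c$ back
  along a retraction~$G \longrightarrow H$, choose such a primitive
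  on~$G$, and restrict it to~$H$. Neither the pull-back nor the
  restriction increases norms.
\end{proof}

\subsection{A criterion for simplicial triviality}

By Johnson's change of variables~\cite[Section~2]{johnson}, the
simplicial cohomology of~$\ell^1(G)$ is the bounded cohomology of~$G$
with coefficients in~$\ell^\infty(G)$, where $G$ acts by conjugation.
Applying Choi's decomposition theorem~\cite[Theorem~4.1]{choi} to the
conjugation action thus gives:

\begin{thm}[decomposition over conjugacy classes]\label{thmchoi}
  Let $G$ be a group and let $R \subset G$ be a set of representatives
  of the conjugacy classes. Then $H^*(\ell^1(G),\ell^1(G)^*)$ is
  isomorphic to the cohomology of the $\ell^\infty$-sum of the
  complexes~$C^*_b(C_G(x))$ with~$x \in R$.
\end{thm}

In particular, if $\ell^1(G)$ is simplicially trivial, then all
centralisers~$C_G(x)$ are boundedly acyclic.

\begin{exa}[lamplighter groups]\label{exalamp}
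  Let $L$ be a free group of rank~$2$. The group $G := L \wr \Z$ is
  boundedly acyclic~\cite{monodlamp}. If $x$ is a non-trivial element
  of the copy of~$L$ at position~$0$, then
  \[ C_G(x) = C_L(x) \times \bigoplus_{\Z \setminus \{0\}} L.
  \]
  This group retracts onto~$L$, and $H^2_b(L) \neq
  0$~\cite[Proposition~2.8]{johnson}. Hence, $\ell^1(G)$ is \emph{not}
  simplicially trivial.
\end{exa}

An $\ell^\infty$-sum of exact complexes need not be
exact~\cite[Section~3]{choi}. The following condition avoids this
difficulty:

\begin{prop}[direct sum criterion]\label{propcriterion}
  Let $G$ be a group such that $\bigoplus_{x \in G} C_G(x)$ is
  boundedly acyclic. Then $\ell^1(G)$ is simplicially trivial.
\end{prop}
\begin{proof}
  Let $n \geq 1$. An $n$-cocycle of the complex in
  Theorem~\ref{thmchoi} is a uniformly bounded family~$(c_x)_{x \in R}$
  of cocycles~$c_x \in C^n_b(C_G(x))$. Every $C_G(x)$ is a retract of
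  the direct sum. By Lemma~\ref{lemretract}, the~$c_x$ have uniformly
  bounded primitives, and these form a primitive of~$(c_x)_{x \in R}$.
\end{proof}

\begin{cor}[displaceable centralisers]\label{corcriterion}
  Let $G$ be a group. Suppose that for every~$x \in G$ there is a
  normal subgroup~$N_x$ of~$C_G(x)$ that has commuting $\Z$-conjugates
  and for which $C_G(x)/N_x$ is amenable. Then $\ell^1(G)$ is
  simplicially trivial.
\end{cor}
\begin{proof}
  The normal subgroup~$\bigoplus_x N_x$ of~$\bigoplus_x C_G(x)$ has
  commuting $\Z$-conjugates. The quotient is a direct sum of amenable
  groups and so is amenable. Now we apply Theorem~\ref{thmknown} and
  Proposition~\ref{propcriterion}.
\end{proof}

Notice that for amenable centralisers we can take~$N_x = 1$.

\section{Higman embeddings and word length}\label{sechigman}

We will now prepare the two group-theoretic ingredients of
Theorem~\ref{thmembed}: embeddings that expand word length
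(Section~\ref{subsecexpand}) and isometric embeddings that displace
centralisers (Section~\ref{subsecdisplace}). If a group~$G$ comes with
a specified generating set, possibly infinite, then $|\cdot|_G$ denotes
the corresponding word length.

\subsection{Expanding embeddings}\label{subsecexpand}

Our starting point is Olshanskii's refinement of the Higman embedding
theorem~\cite{olshanskii}:

\begin{thm}[undistorted Higman embeddings]\label{thmolshanskii}
  Let $R$ be a group given by finitely many generators and a
  recursively enumerable set of relators. Then there are a finitely
  presented group~$P$, an embedding~$j \colon R \longrightarrow P$, and
  a constant~$c > 0$ with $|j(y)|_P \geq c \cdot |y|_R$ for
  all~$y \in R$.
\end{thm}

We extend this to infinite generating sets by a variant of the wreath
product embedding of Neumann and Neumann~\cite{neumann}.

\begin{lem}[infinitely many generators]\label{leminfgen}
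  Let $E$ be a group given by generators~$s_1, s_2, \dots$ and a
  recursively enumerable set of relators. Then there are a finitely
  presented group~$P$, an embedding~$j \colon E \longrightarrow P$, and
  a constant~$c > 0$ with
  \[ |j(y)|_P \geq c \cdot |y|_E
     \quad\text{for all~$y \in E$}.
  \]
\end{lem}
\begin{proof}
  We define three permutations of the set~$\Omega := E \times \Z \times
  \Z$:
  \begin{align*}
    t(y,m,n) & := (y,m,n+1), \\
    a(y,m,n) & :=
    \begin{cases}
      (y,m+1,n) & \text{if $n = 0$}\\
      (y,m,n)   & \text{otherwise},
    \end{cases}
    \\
    f(y,m,n) & :=
    \begin{cases}
      (s_n y,m,n) & \text{if $n \geq 1$ and $m \geq 0$}\\
      (y,m,n)     & \text{otherwise}.
    \end{cases}
  \end{align*}
  For~$i \geq 1$ we consider the words $f_i := t^{-i} f t^i$ and $w_i
  := f_i a f_i^{-1} a^{-1}$. The permutations $f_i$ and~$a f_i a^{-1}$
  agree on all points with~$n \neq 0$. On points with~$n = 0$, the
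  first one multiplies~$y$ by~$s_i$ when~$m \geq 0$, and the second one
  does so when~$m \geq 1$. Therefore, $w_i$ is left multiplication
  by~$s_i$ on~$E \times \{(0,0)\}$ and is the identity elsewhere.

  Let $R$ be the group with generators $a$,~$f$,~$t$ and with the
  relators $r(w_1, w_2, \dots)$, where $r$ runs through the relators
  of~$E$. This set is recursively enumerable. By construction, $R$ acts
  on~$\Omega$ through the permutations above, and $s_i \longmapsto w_i$
  defines a homomorphism~$j_0 \colon E \longrightarrow R$ with
  \[ j_0(y) \cdot (1,0,0) = (y,0,0)
     \quad\text{for all~$y \in E$}.
  \]
  Each generator of~$R$ changes the word length of the first coordinate
  by at most~$1$. Hence, $|j_0(y)|_R \geq |y|_E$; in particular, $j_0$
  is injective. It remains to compose~$j_0$ with the embedding of
  Theorem~\ref{thmolshanskii}.
\end{proof}

\begin{prop}[a universal group with expanding embeddings]
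  \label{propuniversal}
  There is a finitely presented group~$U$ with the following property:
  For every group~$P$ given by a finite presentation and
  every~$\lambda > 0$ there is an embedding~$\psi \colon P
  \longrightarrow U$ with
  \[ |\psi(y)|_U \geq \lambda \cdot |y|_P
     \quad\text{for all~$y \in P$}.
  \]
\end{prop}
\begin{proof}
  We enumerate all finite presentations recursively, in such a way that
  each of them occurs infinitely often (up to renaming the generators).
  Let $E$ be the direct sum of the corresponding groups, generated by
  the disjoint union of their generating sets. Then
  Lemma~\ref{leminfgen} applies to~$E$ and yields a finitely presented
  group~$U$, an embedding~$j \colon E \longrightarrow U$, and a
  constant~$c > 0$.

  Given $P$ and~$\lambda$, we choose an integer~$k \geq \lambda/c$. Let
  $\Delta \colon P \longrightarrow E$ be the diagonal embedding into
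  $k$~different summands that carry the given presentation of~$P$. Word
  length in~$E$ is the sum of the word lengths of the coordinates, and
  so $|\Delta(y)|_E = k \cdot |y|_P$. Thus, we can take $\psi := j
  \circ \Delta$.
\end{proof}

\subsection{Displacing centralisers}\label{subsecdisplace}

Let $U$ be a group with generating set~$S$, and let $(x_i)_{i \in I}$
be a family of elements of~$U$. We write $C_i := C_U(x_i)$. The
\emph{displacement group}~$\widehat U$ is obtained from~$U$ by
adjoining generators~$(t_i)_{i \in I}$ subject to the relations
\begin{equation}\label{eqrelations}
  [t_i, x_i] = 1
  \quad\text{and}\quad
  [u,\, t_i^k v t_i^{-k}] = 1
  \qquad (i \in I,\ u, v \in C_i,\ k \geq 1).
\end{equation}
We equip~$\widehat U$ with the generating set~$S \cup \{t_i \mid i \in
I\}$.

\begin{lem}[displacement preserves word length]\label{lemdisplace}
  The canonical homomorphism~$U \longrightarrow \widehat U$ preserves
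  word length. In particular, it is injective.
\end{lem}
\begin{proof}
  For~$i \in I$ we consider the restricted wreath product~$C_i \wr \Z$
  and its subgroup
  \[ Z_i := \Bigl\{ (z_k)_{k \in \Z} \in \bigoplus_\Z \langle x_i \rangle
            \Bigm| \prod_{k \in \Z} z_k = 1 \Bigr\}.
  \]
  This subgroup is central in~$\bigoplus_\Z C_i$ and invariant under
  the shift, and hence it is normal. Let $W_i := (C_i \wr \Z)/Z_i$.
  The function
  \[ \bigl( (c_k)_{k \in \Z}, m \bigr) \longmapsto \sum_{k \in \Z} |c_k|_U
  \]
  on~$C_i \wr \Z$ is subadditive. Taking its minimum on each coset
  of~$Z_i$ gives a subadditive function~$\ell_i$ on~$W_i$, which
  vanishes on all powers of the shift. We map~$C_i$ to~$W_i$ via the
  coordinate~$0$. For~$c \in C_i$ and~$(z_k)_{k} \in Z_i$ we have
  \[ |c z_0|_U + \sum_{k \neq 0} |z_k|_U
     \geq \Bigl| c \cdot \prod_{k \in \Z} z_k \Bigr|_U = |c|_U.
  \]
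  So $\ell_i(c) = |c|_U$, and in particular $C_i$ embeds into~$W_i$.

  Let $A$ be the tree product obtained from~$U$ by amalgamating
  each~$W_i$ along~$C_i$. The shift in~$W_i$ satisfies the
  relations~\eqref{eqrelations} required of~$t_i$. Thus, we obtain a
  homomorphism~$\widehat U \longrightarrow A$ that is the identity
  on~$U$.

  Now let $y \in U$ be represented in~$\widehat U$ by a word of
  length~$L$. Passing to~$A$, we get a factorisation
  \[ y = u_0 w_1 u_1 \cdots w_m u_m
     \quad\text{with}\quad
     \sum_{j=0}^m |u_j|_U + \sum_{j=1}^m \ell_{i_j}(w_j) \leq L,
  \]
  where $u_j \in U$ and $w_j \in W_{i_j}$. Among all factorisations
  with this bound we choose one for which $m$ is minimal. Because
  $\ell_i$ and $|\cdot|_U$ are subadditive and agree on~$C_i$, it has
  the following properties:
  \begin{itemize}
  \item No~$w_j$ lies in~$C_{i_j}$; otherwise, $u_{j-1} w_j u_j$ could
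    be merged into a single factor from~$U$.
  \item If $i_j = i_{j+1}$, then $u_j \notin C_{i_j}$; otherwise, $w_j
    u_j w_{j+1}$ could be merged into a single factor from~$W_{i_j}$.
  \end{itemize}
  By the normal form theorem for graphs of
  groups~\cite[Section~I.5.2]{serre}, such a product does not lie
  in~$U$ unless~$m = 0$. Therefore, $|y|_U = |u_0|_U \leq L$. The
  reverse inequality between the two word lengths is clear.
\end{proof}

\section{Embedding theorems}\label{secembed}

\subsection{Finitely presented groups}

In the ascending HNN-extension below, displacement takes care of the
elements with exponent sum zero in the stable letter. Expansion takes
care of all other elements.

\begin{proof}[Proof (of Theorem~\ref{thmembed}, first part)]
  Let $U$ be the group of Proposition~\ref{propuniversal}. Let
  $(x_i)_{i \in \N}$ be a recursive enumeration of all words in the
  generators of~$U$, and let $\widehat U$ be the associated
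  displacement group. As $U$ is finitely presented, the set of
  pairs~$(u,i)$ for which the word~$u$ commutes with~$x_i$ in~$U$ is
  recursively enumerable. So the same holds for the set of
  relations~\eqref{eqrelations}. Lemma~\ref{leminfgen} embeds
  $\widehat U$ into a finitely presented group~$P$, with some
  constant~$c > 0$. We then embed $P$ into~$U$ by
  Proposition~\ref{propuniversal}, with~$\lambda = 2/c$. Let
  \[ \theta \colon \widehat U \longrightarrow U
  \]
  be the composition and let $\varphi := \theta|_U$. In view of
  Lemma~\ref{lemdisplace}, we have
  \begin{equation}\label{eqexpand}
    |\varphi(y)|_U \geq 2 \cdot |y|_U
    \quad\text{for all~$y \in U$}.
  \end{equation}
  In particular, $\varphi$ is injective. The ascending HNN-extension
  \[ \Gamma := \bigl\langle U, s \bigm|
     s y s^{-1} = \varphi(y) \text{ for all~$y \in U$} \bigr\rangle
  \]
  is finitely presented. It contains~$U$, and hence a copy of every
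  finitely presented group. The kernel of the exponent sum of~$s$ is
  the increasing union
  \[ N := \bigcup_{k \in \N} s^{-k} U s^k.
  \]
  Let $g \in \Gamma$. Then $C_N(g) = C_\Gamma(g) \cap N$ is normal
  in~$C_\Gamma(g)$, and the quotient is cyclic. By
  Corollary~\ref{corcriterion}, it suffices to prove the following two
  claims.

  \emph{If $g \in N$, then $C_N(g)$ has commuting $\Z$-conjugates.}
  Let $H \subset C_N(g)$ be a finitely generated subgroup. For large
  enough~$k$ we have $s^k H s^{-k} \subset U$ and $s^k g s^{-k} = x_i$
  for some~$i$. Hence,
  \[ s^{k+1} g s^{-k-1} = \theta(x_i)
     \quad\text{and}\quad
     s^{k+1} H s^{-k-1} \subset \theta\bigl(C_U(x_i)\bigr).
  \]
  Let $t := s^{-k-1} \theta(t_i) s^{k+1} \in N$. The
  relations~\eqref{eqrelations} show that $t$ commutes with~$g$ and
  that $H$ commutes with~$t^m H t^{-m}$ for all~$m \geq 1$.

  \emph{If $g \notin N$, then $C_N(g)$ is finite.} After inverting~$g$
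  if necessary and conjugating by a power of~$s$, we may assume that
  $g = u s^k$ with $u \in U$ and~$k \geq 1$. Because $sUs^{-1} \subset
  U$, we have $g^m \in U s^{km}$ for all~$m \in \N$. Let $y \in
  C_N(g)$. For large~$m$ we have $s^{km} y s^{-km} \in U$, and so $y =
  g^m y g^{-m} \in U$. The equation~$y = g y g^{-1}$ now reads
  $\varphi^k(y) = u^{-1} y u$, and \eqref{eqexpand} gives
  \[ 2 \cdot |y|_U \leq |\varphi^k(y)|_U \leq |y|_U + 2 \cdot |u|_U.
  \]
  Thus, $C_N(g)$ lies in the ball of radius~$2 \cdot |u|_U$ in~$U$,
  which is finite. In particular, $C_\Gamma(g)$ is amenable.
\end{proof}

\subsection{Countable groups}

For the second part we first arrange that all centralisers have
commuting $\Z$-conjugates. We then use Hall's embedding of perfect
groups into two-generator groups~\cite{hall}, in which centralisers are
easy to describe.

\begin{proof}[Proof (of Theorem~\ref{thmembed}, second part)]
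  Let $E_0$ be a countable group. Given~$E_k$, let $\widehat E_k$ be
  the displacement group for the family of all elements of~$E_k$. It is
  countable and contains~$E_k$ (Lemma~\ref{lemdisplace}). Let $E_{k+1}$
  be a countable perfect group containing~$\widehat E_k$; in fact, every
  countable group embeds into a countable non-Abelian simple
  group~\cite[Section~IV.3]{lyndonschupp}. Then $E := \bigcup_{k \in
  \N} E_k$ is countable and perfect, and $C_E(x)$ has commuting
  $\Z$-conjugates for every~$x \in E$.

  We write $E = \{e_1, e_2, \dots\}$. Let $f \in E^\Z$ be given by
  $f(2^k) := e_k$ for~$k \geq 1$ and by~$f(i) := 1$ at all other
  positions. Let $\Gamma \subset E^\Z \rtimes \Z$ be the subgroup
  generated by~$f$ and the shift. It contains the translates~$f_j :=
  f(\,\cdot + j)$ for all~$j \in \Z$.

  A non-zero integer can be written in at most one way as~$2^a - 2^b$.
  So the supports of two different translates have at most one point in
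  common. For~$a \neq b$, the commutator~$[f_{2^a}, f_{2^b}]$ thus has
  the value~$[e_a,e_b]$ at~$0$ and is trivial elsewhere. Because $E$ is
  perfect, $\Gamma$ contains the normal subgroup~$B := \bigoplus_\Z E$,
  and hence a copy of~$E_0$. Moreover, the~$f_j$ commute modulo~$B$.
  Therefore, $\Gamma/B$ is metabelian.

  For~$g = (h,k) \in \Gamma$ let $N_g := C_\Gamma(g) \cap B$. This is a
  normal subgroup of~$C_\Gamma(g)$ with metabelian quotient. The
  support of any element of~$N_g$ is finite and invariant under
  translation by~$k$. So $N_g$ is trivial if~$k \neq 0$. If $k = 0$,
  then
  \[ N_g = \bigoplus_{i \in \Z} C_E\bigl(h(i)\bigr),
  \]
  which has commuting $\Z$-conjugates. Hence,
  Corollary~\ref{corcriterion} applies.
\end{proof}

\begin{rem}[cyclic cohomology]
  For a simplicially trivial unital Banach algebra, the Connes--Tzygan
  exact sequence~\cite{helemskii} identifies continuous cyclic
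  cohomology in every even degree with the space of bounded traces, and
  shows that it vanishes in odd degrees. For the groups~$\Gamma$ of
  Theorem~\ref{thmembed} and Theorem~\ref{thmthompson}, the even cyclic
  cohomology groups of~$\ell^1(\Gamma)$ are therefore all isomorphic to
  the space of bounded class functions on~$\Gamma$.
\end{rem}

\section{Thompson groups}\label{secthompson}

Let $d \geq 2$ and~$r \geq 1$. We view the points of the Cantor
set~$\{1,\dots,r\} \times \{0,\dots,d-1\}^\N$ as infinite words. A
\emph{cone} is the set of all points with a given non-empty finite
prefix. The \emph{Higman--Thompson group}~$V_{d,r}$ consists of the
homeomorphisms that act by replacing prefixes on the members of some
finite partition into cones. We write $V_d := V_{d,1}$. Let $X_{d,r}$
be the set of all words that end in an infinite string of zeros.

\begin{lem}[transitivity and stabilisers]\label{lemstab}
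  Let $p \in \N$. The group~$V_{d,r}$ acts transitively on the set of
  $(p+1)$-tuples of distinct points of~$X_{d,r}$. The stabiliser of
  such a tuple has a normal subgroup with commuting $\Z$-conjugates and
  with Abelian quotient.
\end{lem}
\begin{proof}
  Two distinct points of~$X_{d,r}$ can be written as $u000\dots$
  and~$v000\dots$, with arbitrarily long prefixes $u$ and~$v$.
  Exchanging sufficiently long prefixes transposes the two points and
  fixes any given finite set of other points. This implies
  transitivity.

  Let $(x_0, \dots, x_p)$ be a tuple of distinct points. Near~$x_i$, an
  element of the stabiliser inserts or deletes a fixed number of zeros.
  These numbers define a homomorphism to~$\Z^{p+1}$. Its kernel~$K$
  consists of the elements that are the identity near all the~$x_i$.

  Let $H \subset K$ be finitely generated. Then $H$ is supported in a
  disjoint union~$D = D_1 \cup \dots \cup D_m$ of cones that contains
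  none of the~$x_i$. The complement of~$D$ is open and non-empty, and
  so it contains a cone~$Q$ that also misses all the~$x_i$. Let $a \in
  V_{d,r}$ be a non-trivial element that is supported in~$Q$ and
  preserves the lexicographic order. For instance, we can subdivide~$Q$
  once, subdivide either the first or the last subcone again, and match
  the two resulting partitions in order. Replacing $a$ by its inverse
  if necessary, we find a cone~$Q' \subset Q$ such that $a(Q')$ lies
  entirely above~$Q'$. Then the sets~$a^k(Q')$ with~$k \in \Z$ are
  pairwise disjoint.

  Let $b$ be an involution that exchanges $D_1, \dots, D_m$ with
  $m$~disjoint subcones of~$Q'$ and is the identity elsewhere. Then $t
  := bab$ is supported in~$D \cup Q$, and so $t \in K$. Because $b(D)
  \subset Q'$, the sets~$t^k(D)$ are pairwise disjoint. Thus, $H$
  commutes with~$t^k H t^{-k}$ for all~$k \geq 1$.
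\end{proof}

The next proof uses the method of generic relations of Monod and
Nariman~\cite{monodnariman}; bounded acyclicity of the single group~$V$
is due to Andritsch~\cite{andritsch}.

\begin{prop}[sums of Higman--Thompson groups]\label{propsumv}
  Let $d \geq 2$ and let $(r_j)_{j \in J}$ be a countable family of
  positive integers. Then $\bigoplus_{j \in J} V_{d,r_j}$ is boundedly
  acyclic.
\end{prop}
\begin{proof}
  We first show that the unrestricted product~$G := \prod_{j \in J}
  V_{d,r_j}$ is boundedly acyclic. Let $X := \prod_{j \in J}
  X_{d,r_j}$. We call two points of~$X$ \emph{generic} if they differ
  in every coordinate. Let $X_p \subset X^{p+1}$ be the set of tuples
  of pairwise generic points.

  For any finitely many points of~$X$ there is a point that is generic
  to all of them. So there is an ultrafilter~$\omega$ on~$X$ that
  contains, for every~$x \in X$, the set of points generic to~$x$. The
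  operators
  \[ (hf)(x_0, \dots, x_{p-1}) := \lim_{y \to \omega} f(y,x_0,\dots,x_{p-1})
  \]
  have norm at most~$1$ and form a contracting homotopy of the complex
  \[ 0 \longrightarrow \CC \longrightarrow \ell^\infty(X_0)
       \longrightarrow \ell^\infty(X_1) \longrightarrow \cdots.
  \]

  We consider the first quadrant double complex $L^{p,q} :=
  \ell^\infty(G^{q+1} \times X_p)^G$ with the homogeneous coboundary
  operators. For fixed~$q$, setting the first group coordinate equal
  to~$1$ identifies~$L^{*,q}$ with~$\ell^\infty(G^q \times X_*)$. The
  homotopy~$h$ shows that its cohomology is concentrated in
  degree~$p = 0$, where it is~$\ell^\infty(G^{q+1})^G$. Hence, the
  total complex has cohomology~$H^*_b(G)$.

  For fixed~$p$, the group~$G$ acts transitively on~$X_p$, as can be
  seen by applying Lemma~\ref{lemstab} in each coordinate. By the same
  lemma, the stabiliser~$G_p$ of a point of~$X_p$ has a normal subgroup
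  with commuting $\Z$-conjugates and Abelian quotient. So $G_p$ is
  boundedly acyclic (Theorem~\ref{thmknown}). The complex~$L^{p,*}
  \cong \ell^\infty(G^{*+1})^{G_p}$ computes~$H^*_b(G_p)$, because
  $G_p$ acts freely on~$G$~\cite{frigerio}. Therefore, the total
  complex has the same cohomology as the complex of constant functions
  \[ \CC \xrightarrow{\ 0\ } \CC \xrightarrow{\ 1\ }
     \CC \xrightarrow{\ 0\ } \CC \xrightarrow{\ 1\ } \cdots,
  \]
  and so $G$ is boundedly acyclic.

  Now let $n \geq 1$ and let $c$ be a bounded $n$-cocycle
  on~$\bigoplus_{j \in J} V_{d,r_j}$. This group is the union of an
  increasing sequence of finite subproducts, each of which is a retract
  of~$G$. By Lemma~\ref{lemretract}, the restrictions of~$c$ to these
  subproducts have uniformly bounded primitives. Their pointwise limit
  along a non-principal ultrafilter is a bounded primitive of~$c$.
\end{proof}

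\begin{proof}[Proof (of Theorem~\ref{thmthompson})]
  By a result of Guba and Sapir, the centraliser of any element of~$F$
  is isomorphic to~$F^k \times \Z^l$ for some~$k, l \in
  \N$~\cite[Chapter~15]{gubasapir}. In the standard action on~$[0,1]$,
  each finitely generated subgroup of the commutator subgroup~$F'$ is
  supported in an interval~$[\alpha,\beta] \subset (0,1)$, and there is
  a~$t \in F'$ with~$t(\alpha) > \beta$. So $F'$ has commuting
  $\Z$-conjugates. Corollary~\ref{corcriterion} thus applies to~$F$,
  with the normal subgroups~$(F')^k$.

  By the work of Bleak et al.~\cite[Theorem~1.1]{bleak}, the
  centraliser of any element of~$V_d$ is isomorphic to a group of the
  form
  \[ \prod_{i=1}^{k} (K_i \rtimes V_{d,r_i})
     \times
     \prod_{j=1}^{l} \bigl( (A_j \rtimes \Z) \wr P_j \bigr).
  \]
  Here, the~$K_i$ are Abelian, the~$A_j$ are finite, and the~$P_j$ are
  symmetric groups of finite sets. Consequently, $\bigoplus_{x \in V_d}
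  C_{V_d}(x)$ has an amenable normal subgroup whose quotient is a
  countable direct sum of groups~$V_{d,r}$. It is boundedly acyclic by
  Proposition~\ref{propsumv} and Theorem~\ref{thmknown}. Hence,
  $\ell^1(V_d)$ is simplicially trivial
  (Proposition~\ref{propcriterion}).
\end{proof}

\section{Biflatness of augmentation ideals}\label{secbiflat}

The \emph{augmentation ideal}~$I_0(G)$ of a group~$G$ consists of the
elements of~$\ell^1(G)$ whose coefficients add up to zero. We identify
the elements of~$G$ with the corresponding point masses.

\begin{defi}[biflat]\label{defbiflat}
  Let $A$ be a Banach algebra with multiplication map~$\pi \colon A
  \ptp A \longrightarrow A$. Then $A$ is \emph{biflat} if there is a
  bounded $A$-bimodule map~$\varrho \colon A \longrightarrow (A \ptp
  A)^{**}$ for which $\pi^{**} \circ \varrho$ is the canonical
  inclusion~$A \longrightarrow A^{**}$.
\end{defi}

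We will use the following theorem of Bader, Gelander, and
Monod~\cite[Theorem~A]{bgm}. It applies in particular to all preduals
of von~Neumann algebras.

\begin{thm}[fixed points in $L$-embedded spaces]\label{thmbgm}
  Every isometric group action with bounded orbits on an $L$-embedded
  Banach space has a fixed point.
\end{thm}

\begin{proof}[Proof (of Theorem~\ref{thmbiflat})]
  Let $I := I_0(G)$. If $G$ is amenable, then $I$ is a complemented
  ideal in the amenable Banach algebra~$\ell^1(G)$. So $I$ is amenable,
  and hence biflat~\cite{runde}.

  Conversely, let $I$ be biflat, and \emph{assume} that $G$ is not
  amenable. Let
  \[ X := \ell^1(G \times G)^{**} = \ell^\infty(G \times G)^*
  \]
  be the space of bounded finitely additive measures on~$G \times G$.
  It is $L$-embedded, being the predual of the von~Neumann
  algebra~$\ell^\infty(G \times G)^{**}$. The formula $g \cdot (x,y)
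  \cdot h := (gx,yh)$ turns~$X$ into an $\ell^1(G)$-bimodule. We have
  the following consequence of non-amenability:
  \begin{itemize}
  \item[($*$)] Let $m \in X$. If $g m = m$ for all~$g \in G$, or if $g
    m g^{-1} = m$ for all~$g \in G$, then $m = 0$.
  \end{itemize}
  Indeed, in either case the total variation of~$m$ has the same
  invariance property. Its push-forward under the projection onto the
  first factor is a left-invariant finitely additive positive measure
  on~$G$ of total mass~$\|m\|$. Such a measure has to be zero.

  Composing the map in Definition~\ref{defbiflat} with the bidual of
  the canonical map~$I \ptp I \longrightarrow \ell^1(G \times G)$ gives
  a bounded $I$-bimodule map~$\varrho \colon I \longrightarrow X$. It
  is injective, because its composition with the bidual of the
  multiplication of~$\ell^1(G)$ is the inclusion of~$I$
  into~$\ell^1(G)^{**}$. As $\ell^1(G) = I \oplus \CC \cdot 1$, the
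  map~$\varrho$ is an $\ell^1(G)$-bimodule map.

  For~$g \in G$ let $D(g) := \varrho(g - 1)$. The function~$D$ is
  bounded and satisfies $D(gh) = g D(h) + D(g)$. Thus, $(g,v)
  \longmapsto g v - D(g)$ is an isometric action of~$G$ on~$X$ with
  bounded orbits. By Theorem~\ref{thmbgm}, there is an~$m \in X$ with
  \[ \varrho(g-1) = (g-1) \cdot m
     \quad\text{for all~$g \in G$}.
  \]
  For~$g, h \in G$ we compute $\varrho((g-1)(h-1))$ once by left
  linearity and once by right linearity, and obtain
  \[ (g-1)(h-1) \cdot m = (g-1) \cdot m \cdot (h-1).
  \]
  In other words, $hm - mh$ is invariant under the left action of~$G$.
  By the first case of~($*$), we have $hm = mh$ for all~$h \in G$. The
  second case of~($*$) now gives~$m = 0$. Hence, $\varrho(g-1) = 0$ for
  all~$g \in G$. Since $\varrho$ is injective, $G$ is trivial, which
  contradicts our assumption.
\end{proof}

\end{document}
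```

The line `\bibitem{dummy}` at the end of the bibliography is an error. Replace it with the remaining references:

```latex
\bibitem{loeh}
  C.~L\"oh.
  Finite functorial semi-norms and representability,
  \emph{Int.\ Math.\ Res.\ Not.}, 2016.

\bibitem{lyndonschupp}
  R.~C.~Lyndon, P.~E.~Schupp.
  \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{matsumotomorita}
  S.~Matsumoto, S.~Morita.
  Bounded cohomology of certain groups of homeomorphisms,
  \emph{Proc.\ Amer.\ Math.\ Soc.}, 94, pp.~539--544, 1985.

\bibitem{monodlamp}
  N.~Monod.
  Lamplighters and the bounded cohomology of Thompson's group,
  \emph{Geom.\ Funct.\ Anal.}, 32, pp.~662--675, 2022.

\bibitem{monodnariman}
  N.~Monod, S.~Nariman.
  Bounded and unbounded cohomology of homeomorphism and diffeomorphism
  groups,
  \emph{Invent.\ Math.}, 232, pp.~1439--1475, 2023.

\bibitem{monodpopa}
  N.~Monod, S.~Popa.
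  On co-amenability for groups and von~Neumann algebras,
  \emph{C.~R.\ Math.\ Acad.\ Sci.\ Soc.\ R.\ Can.}, 25, pp.~82--87, 2003.

\bibitem{neumann}
  B.~H.~Neumann, H.~Neumann.
  Embedding theorems for groups,
  \emph{J.~London Math.\ Soc.}, 34, pp.~465--479, 1959.

\bibitem{olshanskii}
  A.~Yu.~Olshanskii.
  On subgroup distortion in finitely presented groups,
  \emph{Sb.\ Math.}, 188, pp.~1617--1664, 1997.

\bibitem{runde}
  V.~Runde.
  \emph{Lectures on Amenability},
  Lecture Notes in Mathematics, 1774, Springer, 2002.

\bibitem{serre}
  J.-P.~Serre.
  \emph{Trees}, Springer, 1980.
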